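\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\Zz}{\operatorname{Z}}
\newcommand{\soc}{\operatorname{soc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
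\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Character values and McKay bijections]
{On character values and McKay bijections in defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\bG^F$ be a quasi-simple group, where $\bG$ is simple and
simply-connected in characteristic $p$ and $F$ is a Frobenius map, and let
$B$ be a Borel subgroup of $G$. We extend the McKay bijection between the
semisimple characters of $G$ and of $B$ to all irreducible characters that
are non-zero on some regular unipotent element. The extended bijection
preserves the $p$-parts of the degrees and, up to sign, the values at all
regular unipotent elements. There is no condition on $p$ or on the size of
the field. We deduce the global picky conjecture of Moret\'o and Rizo for
these groups in defining characteristic. We also show that its strong form
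fails in $\operatorname{PSU}_5(3)$ at an element outside the derived
subgroup of a Sylow $3$-subgroup, which disproves a conjecture of Moret\'o.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bG$ be a simple simply-connected algebraic group defined over a
finite field $\F_q$ of characteristic $p$, with Frobenius map $F$, and put
$G=\bG^F$. The normalizer of a Sylow $p$-subgroup $U$ of $G$ is a Borel
subgroup $B$. The inductive McKay condition of
Isaacs--Malle--Navarro~\cite{IMN} asks for an equivariant bijection
$\Irr_{p'}(G)\to\Irr_{p'}(B)$ between the characters of degree prime to
$p$, compatible with central characters and with Clifford theory. Our aim
is to show that such a bijection is part of a larger one, which also
controls character values.

In~\cite{Br}, Brunat counted the $F$-stable semisimple classes with
disconnected centralizer when the fundamental group has prime order, and
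used this to prove the inductive McKay condition for $E_6(q)$ and
${}^2E_6(q)$ when $p>3$. Building on work of Maslowski~\cite{Mas},
Sp\"ath~\cite{Sp} then proved the condition in defining characteristic for
all types. Its Galois refinement is due to Ruhstorfer~\cite{Ru} and
Johansson~\cite{Jo}, and the McKay Conjecture itself is now a theorem of
Cabanes and Sp\"ath~\cite{CS}.

Moret\'o and Rizo have proposed a strengthening that involves character
values; see~\cite{Mo}. A $p$-element $x$ is \emph{picky} if it lies in a
unique Sylow $p$-subgroup. Their picky conjecture predicts a bijection
between the irreducible characters not vanishing at $x$ of the group and
of the Sylow normalizer, preserving $\chi(1)_p$ and the field
$\Q(\chi(x))$. The \emph{strong} form asks that $\chi(x)$ be preserved up
to sign, and the \emph{global} form asks for one bijection that serves all
picky elements. Malle and Schaeffer Fry~\cite{MS} proved the picky
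conjecture for quasi-simple groups of Lie type in non-defining
characteristic. In defining characteristic, Malle~\cite{Ma} classified the
picky elements and verified the conjecture in several cases, concerning
regular unipotent elements in good characteristic and some families of
small rank. To our knowledge the general case has remained open.

Write $X$ for the set of regular unipotent elements of $U$. In
Theorem~\ref{main} we construct, for every $p$, a bijection $\Omega$
between the irreducible characters of $G$ and of $B$ that do not vanish
identically on $X$, such that
$$\Omega(\chi)(1)_p=\chi(1)_p\quad\textrm{and}\quad
\Omega(\chi)|_{\Zz(G)X}=\pm\chi|_{\Zz(G)X}.$$
It extends Sp\"ath's bijection whenever the latter is defined. In
particular, for $E_6(q)$ and ${}^2E_6(q)$ it strengthens the equivariant
bijections of~\cite{Br}, and it includes $p=2$ and $p=3$.

The difficulty lies in the bad primes. There, characters that are not
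semisimple take non-zero values on $X$, and they must be matched with
characters of $B$ that are non-linear on $U$. We construct the latter from
some small prehomogeneous vector spaces, following the pattern of
Kawanaka's modified Gelfand--Graev characters~\cite{Ka} (see~\cite{Ge2} for
bad primes). We do not compute their values. We show that certain
combinations of them with small norm vanish outside $X$, and then argue as
in the Brauer--Suzuki theory of exceptional characters. The theory of
character sheaves of Lusztig and Shoji identifies the characters of $G$
that occur. The roots of unity left undetermined by that theory
(see~\cite{Ge1,He2}) play no role, and no machine computation is needed
beyond the results that we quote.

Section~\ref{sec:ss} deals with semisimple characters, and also removes the
hypothesis on the fundamental group from Brunat's count. In
Section~\ref{sec:borel} we determine the characters of $B$ that do not
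vanish on $X$ when the center is connected, and in
Section~\ref{sec:connected} we compare them with those of $G$.
Section~\ref{sec:appl} treats the disconnected centers in types $E_6$ and
$E_7$, proves Theorem~\ref{main}, and derives the global picky conjecture
(Theorem~\ref{picky}). Remark~\ref{counter} shows that equality up to sign
cannot be extended from $X$ to all picky elements.

\section{Semisimple classes and semisimple characters}\label{sec:ss}

\subsection{Notation}
Throughout, $\bG$ is a connected reductive group over
$k=\overline{\F}_p$ with irreducible root system, and $F$ is a Frobenius
map for an $\F_q$-structure. We fix an $F$-stable Borel subgroup
$\bB=\bU\rtimes\bT$, with $\bT$ an $F$-stable maximal torus. The set
$\Delta$ of simple roots is labelled as in Bourbaki, and $r=|\Delta|$.
Groups of $F$-fixed points are written $G$, $B$, $U$, $T$, and so on, and
$Z=\Zz(\bG)^F$. We write $\psi$ for the character of $\F_q$ obtained by
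composing the trace to $\F_p$ with a faithful character of $\F_p$.

Let $\bU_0$ be the product of the root subgroups for the positive roots
that are not simple. Then $U/U_0=\prod_o U_o$, where $o$ runs over the
$F$-orbits on $\Delta$ and $U_o\simeq\F_{q^{|o|}}$. The set $X$ consists of
the elements of $U$ with non-trivial image in each $U_o$. For
$H\in\{G,B\}$, let $\Irr^X(H)$ be the set of irreducible characters whose
restriction to $X$ is non-zero.

We write $\cC$ for the space of $B$-invariant functions on $X$, with scalar
product
$$(f,f')=\frac1{|X|}\sum_{u\in X}f(u)\overline{f'(u)},$$
and $\cC_1$ for the subspace of functions constant on the cosets of $U_0$.
Characters are regarded as elements of $\cC$ by restriction.

\begin{lemma}\label{parseval}
Put $\kappa=|B|/(|Z||X|)$. For $f\in\cC$ and $\nu\in\Irr(Z)$, we have
$$\sum_{\chi\in\Irr(G|\nu)}|(\chi,f)|^2=
\sum_{\theta\in\Irr(B|\nu)}|(\theta,f)|^2=\kappa\,(f,f).$$
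Moreover, $\kappa=q^r$ if $\Zz(\bG)$ is connected, and $\kappa=q^r/|Z|$ if
$\bG$ is semisimple.
\end{lemma}

\begin{proof}
Extend $f$ to $B$ by $zu\mapsto\nu(z)f(u)$ on $ZX$ and by $0$ elsewhere. An
element of $X$ lies in only one Borel subgroup, so induction to $G$
preserves the norm of this function. Now apply Parseval's identity in $B$
and in $G$. The values of $\kappa$ follow from
$|X|=|U_0|\prod_o(q^{|o|}-1)$.
\end{proof}

\subsection{Component groups}
The following generalization of the count in~\cite{Br} is not needed later.
We record it because it follows quickly from Steinberg's coordinates, which
also underlie Maslowski's bijection. For the related count of rational
classes, see~\cite{BL}.

Suppose that $\bG$ is simple and simply-connected, and let
$\mathcal A\leq\Zz(\bG)$ be $F$-stable. For semisimple $s\in\bG$, the
component group of the centralizer of $s\mathcal A$ in $\bG/\mathcal A$ is
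identified with the group of $z\in\mathcal A$ such that $zs$ is conjugate
to $s$.

\begin{proposition}
Let $H\leq\mathcal A$ be $F$-stable, and let $d(H)$ be the number of
fundamental weights trivial on $H$. Then $\bG/\mathcal A$ has exactly
$q^{d(H)}$ $F$-stable semisimple classes whose component group contains
$H$.
\end{proposition}

\begin{proof}
The fundamental characters identify the set of semisimple classes of $\bG$
with $k^r$; see~\cite[\S6]{St}. A central element acts diagonally through
the fundamental weights, and $F$ acts as a bijective $q$-semilinear map.
The classes in question are the $F$-stable $\mathcal A$-orbits on the
subspace $E=(k^r)^H$, which has dimension $d(H)$. Their number is
$|\mathcal A|^{-1}\sum_{z\in\mathcal A}|E^{zF}|=q^{d(H)}$.
\end{proof}

M\"obius inversion then gives the number of classes with any prescribed
component group.

\subsection{Values of semisimple characters}\label{sub:ss}
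Suppose that $\bG$ is simple and simply-connected and that $G$ is
quasi-simple. Let $\bG\subseteq\wt\bG$ be a regular embedding, and define
$\wt B$, $\wt T$ and $\wt Z$ accordingly. A linear character
$\phi=\prod_o\phi_o$ of $U/U_0$ is regular if all $\phi_o$ are non-trivial.
The regular characters form one $\wt T$-orbit. For an $F$-stable subset
$J\subseteq\Delta$, put $\phi_J=\prod_{o\subseteq J}\phi_o$, and define
$$\Xi_\phi=\prod_o(1-\phi_o)=\sum_J(-1)^{|J/F|}\phi_J.$$
Then $\Ind_U^G(\Xi_\phi)$ is the Alvis--Curtis dual of the Gelfand--Graev
character $\Ind_U^G(\phi)$; see~\cite[\S2]{DLM}. Hence it is a sum, with
signs, of exactly one character from each $\wt T$-orbit on the set
$\Irr_s(G)$ of semisimple characters; see~\cite[\S15]{Bo}. By Clifford
theory, the same holds for $\Ind_U^B(\Xi_\phi)$ and the set
$\Irr_s(B)=\Irr(B/U_0)$. All these characters have degree prime to $p$.

We need a bijection between the $\wt T$-orbits on $\Irr_s(G)$ and on
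$\Irr_s(B)$ that preserves stabilizers and central characters. Unless $G$
is one of
\begin{equation}\label{eq:list}
B_n(2),\ C_n(2),\ G_2(2),\ B_2(2^f),\ G_2(3^f),\ F_4(2^f),
\end{equation}
we take the one given by Maslowski's theorem~\cite[Theorem 3.5]{Sp}. In the
cases~\eqref{eq:list} the center is trivial, both sets have $q^r$ elements,
and we take any bijection. For a fixed $\phi$, we match the members of
corresponding orbits that occur in $\Ind_U^G(\Xi_\phi)$ and in
$\Ind_U^B(\Xi_\phi)$, and extend by $\wt T$-equivariance. This defines
$$\Omega_s:\Irr_s(G)\longrightarrow\Irr_s(B).$$
Outside~\eqref{eq:list}, and with $\phi$ as in~\cite[Definition 3.3]{Sp},
this is the bijection $\Irr_{p'}(G)\to\Irr_{p'}(B)$ through which the
inductive McKay condition is proved in~\cite{Sp}.

The next result is close to Evseev's comparison of $G$ and $B$
in~\cite[\S5]{Ev}.

\begin{proposition}\label{ssvalues}
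For $\chi\in\Irr_s(G)$, the projection of $\chi|_X$ to $\cC_1$ is
$\pm\Omega_s(\chi)|_X$. The characters of $G$ and of $B$ that are not
semisimple are orthogonal to $\cC_1$. If $p$ is good, then $\cC=\cC_1$.
\end{proposition}

\begin{proof}
The functions $1-\phi_o$ with $\phi_o\neq1$ span the functions on $U_o$
that vanish at the identity. So the $\Xi_\phi$ span the functions on
$U/U_0$ supported on $X/U_0$. By construction, there is a sign $e$ such
that $\chi-e\,\Omega_s(\chi)$ is orthogonal on $U$ to every $\Xi_\phi$. A
character that is not semisimple is itself orthogonal to every $\Xi_\phi$.
Finally, for $u\in X$ the coset $u\bU_0$ is a single $\bU$-class. If $p$ is
good, then $\Cen_{\bU}(u)$ is connected, so $uU_0$ is a single $U$-class.
\end{proof}

\section{Characters of the Borel subgroup in bad characteristic}
\label{sec:borel}

\subsection{Regular unipotent classes}
In this section and the next, $\Zz(\bG)$ is connected. Except in
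Lemma~\ref{levi}, $p$ is a bad prime. For $u\in X$, the group
$A=\Cen_{\bU}(u)/\Cen_{\bU}(u)^\circ$ is cyclic and generated by the image
of $u$. Its order is the largest $m$ for which $p$ and the type of $\bG$
appear in Table~\ref{tab}; see~\cite{LS}. The set $X$ is a union of
$B$-classes of equal size, with representatives $u_a$ for $a\in A$. For
$\eps\in\Irr(A)$, define $f_\eps\in\cC$ by $f_\eps(u_a)=\eps(a)$. Let
$\cC_m$ be the span of the $f_\eps$ with $\eps$ of order $m$. Then $\cC$ is
the orthogonal sum of the $\cC_m$.

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c|c}
\textrm{Type of }\bG&p&m&\bM_m&a_m&\mathcal G_m&\alpha&\dim V\\
\hline
B_n,\ C_n,\ F_4&2&2&B_2&1&\fS_2&\textrm{long}&3\\
G_2&2,\,3&p&G_2&1&\fS_3&\textrm{long}&4\\
D_n,\ E_6,\ E_7,\ E_8&2&2&D_4&3&\fS_2&\alpha_2&8\\
F_4&3&3&F_4&4&\fS_4&\alpha_2&12\\
E_6,\ E_7,\ E_8&3&3&E_6&7&\fS_3&\alpha_4&18\\
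E_8&5&5&E_8&16&\fS_5&\alpha_5&40\\
F_4&2&4&F_4&4&\fS_4&\alpha_2&12\\
E_7,\ E_8&2&4&E_7&11&\fS_2&&
\end{array}$$
\caption{Data attached to the regular unipotent class}\label{tab}
\end{table}

For a divisor $m>1$ of $|A|$, let $I_m\subseteq\Delta$ be the subdiagram
whose type is given in the column $\bM_m$. It is $F$-stable. We write
$r_m=|I_m|$, $\bL_m$ for the corresponding standard Levi subgroup, $\bM_m$
for its adjoint group, and $\pi_m:B\to B_m$ for the natural surjection onto
the Borel subgroup of $M_m$. The group $A$ for $\bM_m$ has order $m$, and
is a quotient of the one for $\bG$. So composition with $\pi_m$ is an
isometry between the spaces $\cC_m$ for $\bM_m$ and for $\bG$, and we
identify them. When $m$ is fixed, we put
$$[f,f']=q^{-r_m}(f,f').$$
For class functions on $B_m$, one of which vanishes outside the regular
unipotent elements, this is the usual scalar product.

\begin{proposition}\label{cusp}
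There are a set $\Theta_m\subseteq\Irr(B_m)$ and virtual characters
$\delta_k$ of $B_m$ that vanish outside the regular unipotent elements and
form a basis of $\cC_m$. They have the following shape, where the
characters mentioned are distinct and make up $\Theta_m$.
\begin{enumerate}
\item If $m=p$, then $\delta_k=\theta_k+\beta$ for $1\leq k\leq p-1$, where
$\beta$ is a sum with signs of $p+1$ characters. All $2p$ degrees have
$p$-part $q^{a_m}/p$.
\item If $m=4$ and $\bM_m$ has type $F_4$, then $\delta_1$ is the
difference of two characters whose degrees have $2$-part $q^4/4$, and
$\delta_2$ is a sum with signs of eight characters whose degrees have
$2$-part $q^4/8$.
\item If $\bM_m$ has type $E_7$, then each of $\delta_1$ and $\delta_2$ is
the difference of two characters. All four degrees have $2$-part
$q^{11}/2$.
\end{enumerate}
\end{proposition}

It is enough to find virtual characters of this shape that vanish outside
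the regular unipotent elements and do not involve the trivial character.
Indeed, they are then linearly independent and orthogonal to $\cC_1$. If
$m=4$, they are also orthogonal to $\cC_2$, because the inflations of the
members of $\Theta_2$ have degrees with smaller $2$-part. So they form a
basis of $\cC_m$. We construct them in~\S\ref{sub:max} and~\S\ref{sub:E7},
where we assume that $\bG=\bM_m$.

\subsection{Construction from a maximal parabolic subgroup}\label{sub:max}
Suppose that $\bG$ is not of type $E_7$, and let $\alpha$ be the simple
root in Table~\ref{tab}. Let $\bQ\rtimes\bL$ be the standard parabolic
subgroup attached to $\Delta\setminus\{\alpha\}$, and put
$\bB_L=\bB\cap\bL$ and $\bU_L=\bU\cap\bL$. Let $\bQ_2$ be the product of
the root subgroups for which the coefficient of $\alpha$ is at least $2$.
Then $V=\bQ/\bQ_2$ is an $\bL$-module. We write $V_i$ for the span of its
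root spaces of height greater than $i$.

The group $\bL$ has $a_m$ positive roots and its components have type $A$.
Its center is a one-dimensional torus acting on $V$ by scalars. Fix
$g\in U_L$ regular unipotent in $\bL$. It has order $m$, and
$\bC=\Cen_{\bL}(g)=\Zz(\bL)\times\Cen_{\bU_L}(g)$ is connected and abelian
of dimension $r$. For $v\in\bQ$, the element $gv$ is regular if and only if
the image of $v$ in $V$ is not in the hyperplane $V_1$.

Put $V_g=V/(g-1)V$. Its dual is the fixed space $(V^*)^g$. Let $R$ be the
subalgebra of $\operatorname{End}(V_g)$ spanned by $\bC$. It is commutative
and local.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item The $R$-module $V_g$ is free of rank one, with radical $V_1/(g-1)V$.
The map $\bC\to R^\times$ is surjective with kernel $\langle g\rangle$.
\item The $R$-module $(V^*)^g$ is free of rank one.
\item The identity component $\bY$ of the inverse image of $1+\soc(R)$ in
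$\bC$ contains $g^{m/p}$.
\item There is an $F$-fixed generator $\lambda$ of $(V^*)^g$ whose
stabilizer $\Gamma$ in $\bB_L$ is fixed pointwise by $F$, such that
$\Gamma\simeq\langle g\rangle\rtimes\operatorname{Aut}\langle g\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The regular elements of $\bU$ form one $\bB$-class. If an element of $\bB$
conjugates $gv$ to $gv'$, then its component $c$ in $\bB_L$ lies in $\bC$,
and $cv=v'$ in $V_g$. So $\bC$ is transitive on the complement of the
hyperplane $V_1/(g-1)V$. Hence $V_g$ is a faithful cyclic $R$-module, and
$\bC\to R^\times$ is surjective. In particular, $\dim V_g\leq r$.

We will see that $\dim V_g=r$, so that the kernel $K$ of $\bC\to R^\times$
is finite. Granting this, let $u=gv$ be regular. The stabilizer in $\bB$ of
the coset $u\bQ_2$ maps onto $K$. It is transitive on the connected variety
$u\bQ_2$, with point stabilizer $\Cen_{\bU}(u)$. So $K$ is a quotient of
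$A$. Since $|A|=m$ and $g\in K$, we get (1).

We now prove that $\dim V_g=r$, together with (2) and (3). Note that
$\dim V_g\geq\dim V/m$, because $(g-1)^m=0$.

\emph{Types $B_2$ and $G_2$.} The inequality gives $\dim V_g=2$. So
$R\simeq k[x]/(x^2)$, which gives (2), and $\bY=\bU_L$, which gives (3).

\emph{Types $D_4$, $E_6$, $E_8$, and $F_4$ with $p=3$.} Here $\dim V=pr$.
So $\dim V_g=r$ and $V$ is a free $k\langle g\rangle$-module. Therefore
$(g-1)^{p-1}$ induces a $\bC$-isomorphism $(V^*)_g\to(V^*)^g$. The module
$V$ is irreducible, so $V^*$ is the analogous module for the opposite
parabolic subgroup. By the first paragraph, $\bC$ has a dense orbit on
$(V^*)_g$. This gives (2).

The components of $\bL$ are of type $\operatorname{SL}_n$ with $n\leq p$.
For $t\in k$, define $g^t\in\bC$ by the formula
$\sum_{i<p}\binom ti(g-1)^i$ in each $\operatorname{SL}_n$. The entries of
$g^t$ of height $j$ have degree at most $j$ in $t$. By homogeneity, so do
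its matrix coefficients on $V$ that raise the height by $j$. Thus $g^t$
acts on $V/V_p$ by a polynomial in $t$ of degree less than $p$. This
polynomial agrees for $t\in\F_p$ with $\sum_{i<p}\binom ti(g-1)^i$,
computed in $\operatorname{End}(V/V_p)$, and hence agrees with it for all
$t$. It follows that
$$(g^t-1)V\subseteq(g-1)V+V_p.$$
In all four cases, the highest root in $V$ has height $2p$. So
$(g-1)^{p-1}V_{p+1}=0$, and $V_{p+1}\subseteq(g-1)V$ by freeness. The image
of $V_p$ in $V_g$ is therefore killed by the radical of $R$. Thus every
$g^t$ maps into $1+\soc(R)$, which gives (3).

\emph{Type $F_4$ with $p=2$.} Here $V^*$ is the space of pairs of quadratic
forms in $x,y,z$, on which $\bL$ acts faithfully as
$(\operatorname{GL}_2\times\operatorname{GL}_3)/k^\times$. In suitable
coordinates, the second component of $g$ is
$g':(x,y,z)\mapsto(x,y+x,z+y)$. The pairs fixed by $g$ are the
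$((g'-1)P,P)$ with $P$ fixed by $g'^2$, that is, with
$P\in\langle x^2,xy,y^2,z^2+xz\rangle$. So $\dim V_g=4$. The substitutions
$z\mapsto z+tx$ form a connected subgroup of $\bC$ containing $g^2$. They
change a fixed pair by a multiple of $(0,x^2)$, which is fixed by $\bU_L$.
This gives (3).

Let $\lambda$ be a rational basis of the pencil of conics through four
rational points in general position. Its stabilizer in $\bL$ is $\fS_4$,
and is fixed pointwise by $F$. A $4$-cycle has order $4$ in
$\operatorname{PGL}_3$ and exchanges two degenerate conics of the pencil.
So it is regular unipotent in $\bL$, and after conjugating by $L$ we may
assume that it is $g$. Then $\bC\lambda$ has dimension $4$, so $\lambda$
generates $(V^*)^g$. The Sylow $2$-subgroup of $\fS_4$ containing $g$ lies
in a Borel subgroup of $\bL$, which must be $\bB_L$. Since $\Gamma$ has a
normal Sylow $2$-subgroup, it is dihedral of order $8$. This proves (2) and
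(4) in this case.

It remains to prove (4) when $m=p$. Let $\lambda$ be any $F$-fixed
generator. By (1) and (2), $\Cen_\Gamma(g)=\langle g\rangle$. The center of
the nilpotent group $\Gamma\cap\bU_L$ is then $\langle g\rangle$, so
$\Gamma\cap\bU_L=\langle g\rangle$. Hence $\Gamma/\langle g\rangle$ embeds
in $\operatorname{Aut}\langle g\rangle$. For $j$ prime to $p$, some
$b\in\bB_L$ conjugates $g$ to $g^j$. It normalizes $\bC$ and preserves the
dense orbit $\bC\lambda$ in $(V^*)^g$, so $\bC b$ meets $\Gamma$. Thus
$\Gamma$ has the stated structure. An automorphism of $\Gamma$ that fixes
$g$, such as $F$, is conjugation by a power of $g$. By Lang's theorem in
$\bC$, we can replace $\lambda$ by some $c\lambda$ with $c\in\bC$ to make
$F$ act trivially.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cusp}(1) and (2)]
For $j\in\Z/m\Z$, choose $c_j\in\bC$ with $c_j^{-1}F(c_j)=g^j$, and put
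$\lambda_j=c_j\lambda$. Then $\lambda_j$ is $F$-fixed, and its orbit
$\mathcal O_j$ under $C$ does not depend on $c_j$. Conjugation by $c_j$
identifies $\Gamma_j=\Cen_\Gamma(g^j)$ with the stabilizer of $\lambda_j$
in $B_L$, and fixes $g$. Moreover, $\lambda_j$ and $\lambda_{j'}$ are
$B_L$-conjugate if and only if $g^j$ and $g^{j'}$ are $\Gamma$-conjugate.
For $\sigma\in\Irr(\Gamma_j)$, the character
\begin{equation}\label{eq:theta}
\theta_{j,\sigma}=\Ind_{Q\rtimes\Gamma_j}^B
\bigl((\psi\circ\lambda_j)\otimes\sigma\bigr)
\end{equation}
is irreducible. The $p$-part of its degree is
$q^{a_m}\sigma(1)_p/|\Gamma_j|_p$.

Put $D_j=\sum_\sigma\overline{\sigma(g)}\,\theta_{j,\sigma}$. By column
orthogonality in $\Gamma_j$, this function vanishes outside the conjugates
of $gQ$, and
$$D_j(gv)=m\sum_{\mu\in\mathcal O_j}\psi(\mu(v))\qquad(v\in Q).$$
By Lemma~\ref{algebra}(3), there is $y\in\bY$ with $y^{-1}F(y)=g^{m/p}$,
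and then $y\mathcal O_j=\mathcal O_{j+m/p}$. If $gv$ is not regular, the
image of $v$ lies in the radical of $V_g$, so $y$ fixes it. Therefore
\begin{equation}\label{eq:support}
D_j-D_{j+m/p}\ \textrm{ vanishes outside }X.
\end{equation}

Suppose that $m=p$, and let $\zeta$ be a primitive $p$-th root of unity.
The group $\Gamma$ has $p$ irreducible characters, each with value $\pm1$
at $g$. So $D_0$ is a sum with signs of $p$ characters. For $j\neq0$, the
character $\theta_{j,\sigma}$ depends only on $\sigma(g^j)$. We denote it
by $\theta_k$ if $\sigma(g^j)=\zeta^k$. Then
$D_j=\sum_{k\in\F_p}\zeta^{-k/j}\theta_k$. For $k\neq0$, put
$$\delta_k=D_0+\frac1p\sum_{j\neq0}(\zeta^{k/j}-1)D_j
=\theta_k+(D_0-\theta_0).$$
The coefficients of the $D_j$ have sum zero, so $\delta_k$ vanishes outside
$X$ by~\eqref{eq:support}.

Suppose that $m=4$. Then $\Gamma_0=\Gamma_2$ is dihedral of order $8$, and
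$\delta_2=D_0-D_2$ is a sum with signs of the eight characters
$\theta_{0,\sigma}$ and $\theta_{2,\sigma}$ with $\sigma$ linear. Also
$\Gamma_1=\Gamma_3=\langle g\rangle$ and
$\theta_{3,\sigma}=\theta_{1,\overline\sigma}$. Hence $D_1-D_3$ is a
non-zero multiple of
$\delta_1=\theta_{1,\sigma}-\theta_{1,\overline\sigma}$, where $\sigma$ is
faithful.
\end{proof}

\subsection{Type $E_7$ in characteristic $2$}\label{sub:E7}

\begin{proof}[Proof of Proposition~\ref{cusp}(3)]
We grade the roots by the sum of the coefficients of $\alpha_1$, $\alpha_4$
and $\alpha_6$. Let $\bL$ be the Levi subgroup of degree $0$, which has
type $A_1^4$. Let $\bQ_i$ be the product of the root subgroups of degree at
least $i$, and put $\bQ=\bQ_1$. Write $E_i$ for the natural module of the
$\operatorname{SL}_2$ attached to $\alpha_i$. Omitting tensor signs, we
have
$$W=\bQ_1/\bQ_2=E_3\oplus E_2E_3E_5\oplus E_5E_7,\qquad
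\bQ_2/\bQ_3=E_2E_5\oplus E_2E_3E_7\oplus k.$$
The non-zero commutator maps are those between the middle summand of $W$
and each of the three summands. They contract the repeated factors.

Choose in each $E_i$ a rational symplectic basis $e_0,e_1$ such that
$\bB_L$ stabilizes the line through $e_0+e_1$. Let $g\in U_L$ be the
regular unipotent element that exchanges $e_0$ and $e_1$ in every $E_i$.
Denote the monomial bases of the three summands of $W$ by $a_j$, $b_{ijk}$
and $c_{kl}$. For $v\in\bQ$, the element $gv$ is regular if and only if the
sum of the coordinates of $v$ is non-zero in each summand of $W$.

Let $\lambda$ be the linear form on $\bQ_2/\bQ_3$ with value $1$ on
$e_{00}$, $e_{11}$, $e_{000}$, $e_{111}$ and $1\in k$, and with value $0$
on the other monomials. Its stabilizer in $\bB_L$ is $\langle g\rangle$.
Indeed, suppose that $b\in\bB_L$ fixes $\lambda$. The restriction of
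$\lambda$ to $E_2E_3E_7$ is a sum of two pure tensors in only one way. So,
after multiplying by $g$ if necessary, $b$ stabilizes the three lines
through $e_0$, $e_1$ and $e_0+e_1$ in each of $E_2$, $E_3$ and $E_7$. It is
then scalar on these, and by the first summand also on $E_5$. So $b$ is
central in $\bL$, and is killed by $\alpha_1+\alpha_4$, $\alpha_4+\alpha_6$
and $2\alpha_4$. As $p=2$, we get $b=1$.

Let $\omega$ be the alternating form on $W$ obtained by applying $\lambda$
to commutators. Writing $\bar\imath=1-i$, the pairs of basis vectors on
which $\omega$ is non-zero are
$$\{a_j,b_{i\bar\jmath i}\},\qquad\{c_{kl},b_{ll\bar k}\},\qquad
\{b_{ijk},b_{\bar\imath\bar\jmath\bar k}\}.$$
The graph with these edges has exactly one perfect matching: the $c_{kl}$
are leaves, and deleting them with their neighbours leaves the path
$a_1,b_{101},b_{010},a_0$ and the edge $b_{100},b_{011}$. So $\omega$ is
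non-degenerate. Let $\tau(w)$ be the sum of the $b$-coordinates of $w$, and
put $x=a_0+b_{100}+c_{00}$. Then
\begin{equation}\label{eq:E7}
\omega(w,gw)=\tau(w)^2\quad\textrm{and}\quad\omega(x+gx,w)=\tau(w)
\qquad(w\in W).
\end{equation}
All four expressions are additive in $w$, so it suffices to check this on
multiples of basis vectors, where it follows from the list of edges.

Since $\omega$ is non-degenerate, there is a unique $\eta\in\Irr(Q)$ over
$\psi\circ\lambda$, and $\eta(1)=q^7$. Its inertia group in $B$ is
$Q\langle g\rangle$. Let $\eta^\pm$ be its two extensions, and put
$\theta^\pm=\Ind_{Q\langle g\rangle}^B(\eta^\pm)$. These characters are
irreducible, and their degrees have $2$-part $q^{11}/2$. The difference
$\eta^+-\eta^-$ vanishes outside $gQ$.

Suppose that $\eta^+(gv)\neq0$ with $v\in Q$. For $w\in Q$, the commutator
of $gv$ with $w\cdot{}^gw$ lies in $Q_2$. It acts by the scalar
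$$\psi\bigl(\omega(w,gw)+\omega(v,w+gw)\bigr),$$
where we use the same letters for the images in $W$. This scalar must be
$1$. Since $\psi(t^2)=\psi(t)$, Equation~\eqref{eq:E7} gives
$(1+g)v=(1+g)x$ in $W$. As $g$ permutes the basis freely, we get
$v\in x+(1+g)W$. Hence $gv$ is regular, and $\delta_1=\theta^+-\theta^-$
vanishes outside $X$.

Finally, choose $c\in\Cen_{\bL}(g)$ with $c^{-1}F(c)=g$. The form
$c\lambda$ is $F$-fixed and is not $B_L$-conjugate to $\lambda$. The same
argument applies to it, with $cx$ in place of $x$, and gives $\delta_2$.
\end{proof}

\subsection{The characters of $B$ that do not vanish on $X$}
We return to an arbitrary $\bG$ with connected center. For an $F$-stable
$I\subseteq\Delta$, let $\pi_I:B\to B_I$ be the surjection onto the Borel
subgroup of the finite adjoint group with simple roots $I$.

\begin{lemma}\label{levi}
For any $p$, there is a set $\mathcal N_I$ of characters of $B$ of degree
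prime to $p$ with the following properties.
\begin{enumerate}
\item Exactly $q^{r-|I|}$ of them lie over each $\nu\in\Irr(Z)$.
\item Each has a constant value $\pm1$ on the set of $u\in U$ with
non-trivial image in $U_o$ for all $o\not\subseteq I$.
\item The products $\eta\cdot(\theta\circ\pi_I)$, for $\eta\in\mathcal N_I$
and $\theta\in\Irr(B_I)$, are irreducible and pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple roots identify $T/Z$ with $\prod_o\F_{q^{|o|}}^\times$. Let
$T_J$ be the kernel in $T$ of the roots in $J$. For an $F$-stable
$J\subseteq\Delta\setminus I$ and $\tau\in\Irr(T_{I\cup J})$, choose an
extension $\hat\tau$ to $T_J$, and put
$\eta=\Ind_{UT_J}^B(\phi_J\otimes\hat\tau)$. The number of these characters
over $\nu$ is $\prod_{o\not\subseteq I}(1+(q^{|o|}-1))$, and the value in
(2) is $(-1)^{|J/F|}$. The group $T_I\leq\ker\pi_I$ is transitive on the
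$T$-conjugates of $\phi_J$, with stabilizer $T_{I\cup J}$. So the
characters $\eta$ restrict to distinct irreducible characters of
$\ker\pi_I$. Now (3) is Gallagher's theorem.
\end{proof}

\begin{proposition}\label{borel}
The characters in $\Irr^X(B)$ that are not semisimple are the
$\eta\cdot(\theta\circ\pi_m)$ with $m>1$, $\eta\in\mathcal N_{I_m}$ and
$\theta\in\Theta_m$. The restriction of such a character to $X$ is
$\pm\theta\circ\pi_m$, and lies in $\cC_m$.
\end{proposition}

\begin{proof}
Let $f\in\cC_m$. By Proposition~\ref{cusp}, we have
$\sum_{\theta\in\Theta_m}|[\theta,f]|^2=[f,f]$. So the characters listed
for $m$ that lie over $\nu$ contribute $q^r(f,f)$ to the sum in
Lemma~\ref{parseval}. Hence all other characters are orthogonal to $\cC_m$.
The lists for $m=2$ and $m=4$ are disjoint, by the $2$-parts of the
degrees. No listed character is semisimple, since it is not orthogonal to
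$\cC_m$. The result now follows from Proposition~\ref{ssvalues}.
\end{proof}

From now on we also write $\theta$ for the element of $\cC_m$ defined by
$\theta\in\Theta_m$.

\section{Groups with connected center}\label{sec:connected}

\subsection{Character sheaves}
We use the following two results. They hold for all $p$ and $q$, because
cuspidal character sheaves are clean~\cite{Lu12}; see also~\cite{Ge1}.

\smallskip
\textbf{(S1)} (Lusztig~\cite[\S\S23--25]{LuCS},
Shoji~\cite[I, 5.7; II, 3.2 and 4.1]{Sh}.) To each character sheaf are
attached, independently of $F$, a semisimple class $(s)$ of the dual group
$\bG^*$ and a family $\ff$ of the Weyl group of $\Cen_{\bG^*}(s)$. The
normalized characteristic functions of the $F$-stable character sheaves
form an orthonormal basis of the class functions on $G$. Up to scalars of
absolute value $1$, those attached to $(s,\ff)$ are the almost characters
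of the corresponding family in the Lusztig series $\cE(G,s)$.

Recall from~\cite[Ch.~4]{Lu84} that the characters and the almost
characters of a family are labelled by pairs $(x,\sigma)$, with $x$ in a
finite group $\mathcal G$ and $\sigma\in\Irr(\Cen_{\mathcal G}(x))$, and
are related by the Fourier matrix of $\mathcal G$. If the family has
$a$-invariant $a$, then the degree of the character $(x,\sigma)$ has
$p$-part $q^a\sigma(1)_p/|\Cen_{\mathcal G}(x)|_p$.

\smallskip
\textbf{(S2)} (Lusztig~\cite{LuIC}, \cite[\S3]{Lu15},
Spaltenstein~\cite{Spa}, Shoji~\cite{Sh}; see also~\cite[\S3]{He1}.) Let
$\eps\in\Irr(A)$ have order $m>1$. The generalized Springer correspondence
sends the regular unipotent class with the local system $\eps$ to the Levi
subgroup $\bL_m$, its regular unipotent class with the local system $\eps$,
and the trivial character of the relative Weyl group. The resulting
character sheaf on $\bG$ is unipotent. It lies in a family $\ff_m$ that
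depends only on $m$, and whose $a$-invariant $a_m$ and group $\mathcal G_m$
are given in Table~\ref{tab}. If $\bG=\bM_m$ and $\mathcal G_m\neq\fS_2$,
the labels of these sheaves are the $(x,\sigma)$ with $x$ an $m$-cycle and
$\sigma$ a faithful character of $\langle x\rangle$.

\smallskip
Fix $\eps$ of order $m>1$. Every character sheaf is a summand of a complex
induced from a cuspidal one. A regular unipotent element $u\in\bU$ lies in
only one conjugate of a given parabolic subgroup. So the stalk at $u$ of an
induced complex is, up to shift, the stalk of the original complex at the
projection of $u$. Hence, by (S2), the local system $\eps$ can only come
from $\bL_m$, with its cuspidal sheaf for $\eps$ twisted by the Kummer
local system of an element $s\in\Zz(\bL_m^*)$. The induced complex then has
a one-dimensional stalk at $u$. So exactly one of its simple summands is
non-zero at $u$. We denote it by $K_{s,\eps}$.

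The support of $K_{s,\eps}$ has dimension $d=\dim\bG-r_m$, and the stalk at
$u$ lies in degree $-d$. So this stalk has the same weight as the local
system on the open stratum. If $K_{s,\eps}$ is $F$-stable, its
characteristic function $\chi_{s,\eps}$, normalized as
in~\cite[25.1]{LuCS}, therefore satisfies
\begin{equation}\label{eq:stalk}
\chi_{s,\eps}|_X=\gamma\,q^{r_m/2}f_\eps\qquad\textrm{with }|\gamma|=1.
\end{equation}
All other characteristic functions are orthogonal to $f_\eps$.

\begin{lemma}\label{family}
Let $s\in\Zz(\bL_m^*)$. Then $\Cen_{\bG^*}(s)$ has exactly one component
that is not of type $A$. The sheaf $K_{s,\eps}$ depends only on $\eps$ and
on the class of $s$. Its family is $\ff_m$ on this component, and the
family of the trivial character on the others.
\end{lemma}

\begin{proof}
The group $\mathbf H=\Cen_{\bG^*}(s)$ is connected and contains $\bL_m^*$,
and $s$ has order prime to $p$. The extended Dynkin diagrams show that
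$\mathbf H$ is a Levi subgroup, with two exceptions in type $E_8$: type
$E_6A_2$ for $m=2$, and type $E_7A_1$ for $m=3$. This gives the first
assertion. The second holds because the Levi subgroups of $\mathbf H$ of
the same type as $\bL_m^*$ are conjugate in $\mathbf H$.

To find the family $\ff$ of $K_{s,\eps}$, we may replace $F$ by a power, so
that $\bT$ is split and $s$ is rational. By (S1), every character in
$\cE(G,s)$ that is not orthogonal to $f_\eps$ lies in $\ff$. Let
$\bL^*\subseteq\mathbf H$ be a split Levi subgroup of $\bG^*$ that contains
a conjugate of $\bL_m^*$. After conjugation, $\bL$ is standard. By (S2),
$L$ has a unipotent character $\rho$ that lies in $\ff_m$, is trivial on
the components of type $A$, and is not orthogonal to $f_\eps$. Let $\hat s$
be the linear character of $L$ defined by $s$. The value of the
Harish-Chandra induced character $R_L^G(\hat s\rho)$ at $u\in X$ is the
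value of $\rho$ at the projection of $u$. So $R_L^G(\hat s\rho)$ has a
constituent in $\ff$.

Jordan decomposition commutes with Harish-Chandra
induction~\cite[\S\S4.6--4.7]{GM}. Hence $\ff$ is as claimed on every
component of $\mathbf H$ that is contained in $\bL^*$. If $\mathbf H$ is a
Levi subgroup, we take $\bL^*=\mathbf H$. For $E_6A_2$ we use Levi
subgroups of types $E_6$ and $D_5A_2$, and for $E_7A_1$ we use types $E_7$
and $E_6A_1$.
\end{proof}

\subsection{Comparison with the Borel subgroup}

\begin{lemma}\label{rigid}
Let $\delta'_k\in\Z^n$ be vectors with the same scalar products as the
$\delta_k\in\Z^{\Theta_m}$, and let $S$ be the union of their supports.
Then $|S|\leq|\Theta_m|$. If equality holds, there is a bijection with
signs $S\to\Theta_m$ that carries every $\delta'_k$ to $\delta_k$.
\end{lemma}

\begin{proof}
If $p=2$, the squared norms of the $\delta_k$ add up to $|\Theta_m|$. This
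gives the inequality. Equality forces disjoint supports and entries
$\pm1$.

Let $p$ be odd. Then $\delta'_1$ has squared norm $p+2$. For $k\geq2$, the
vector $\delta'_k-\delta'_1$ has squared norm $2$ and scalar product $-1$
with $\delta'_1$. So it has at most one non-zero entry outside the support
of $\delta'_1$, and $|S|\leq(p+2)+(p-2)=2p$. If equality holds, then
$\delta'_1$ has $p+2$ entries $\pm1$, and each $\delta'_k$ arises from it
by deleting one entry and adding an entry $\pm1$ in a new position. The new
positions are distinct. Two different vectors $\delta'_k-\delta'_1$ have
scalar product $1$, so the deleted entry is always the same.
\end{proof}

\begin{theorem}\label{connected}
Let $m>1$ divide $|A|$, and let $\nu\in\Irr(Z)$. Exactly $q^{r-r_m}$ series
$\cE(G,s)$ over $\nu$ contain a character that is not orthogonal to
$\cC_m$. For each of them, the set $\mathcal P_{s,m}$ of such characters
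admits a bijection $\chi\mapsto\theta$ onto $\Theta_m$ with
$$\chi(1)_p=\theta(1)_p\quad\textrm{and}\quad
\chi|_X=\pm(\theta\circ\pi_m)|_X.$$
No character in $\mathcal P_{s,m}$ is semisimple.
\end{theorem}

\begin{proof}
By Lemma~\ref{family}, $K_{s,\eps}$ is $F$-stable exactly when the class of
$s$ is. The characteristic functions with central character $\nu$ form an
orthonormal basis of the span of $\Irr(G|\nu)$. So Lemma~\ref{parseval} for
$f_\eps$, together with~\eqref{eq:stalk}, gives the number of series.

By Lemma~\ref{family}, the set $\mathcal P_{s,m}$ lies in a family with
$a$-invariant $a_m>0$. So it contains no semisimple character, and it is
disjoint from $\mathcal P_{s,m'}$ for $m'\neq m$. Hence its members
restrict to elements of $\cC_m$.

Put $\delta'_k=([\chi,\delta_k])_{\chi\in\mathcal P_{s,m}}$. Restricting
$\chi$ to $B$ and using Proposition~\ref{borel}, we see that the entries
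are integers. By~\eqref{eq:stalk}, the $\chi_{s,\eps}|_X$ form an
orthonormal basis of $\cC_m$ for $[\ ,\ ]$. Changing from one orthonormal
basis of the span of $\cE(G,s)$ to the other, we obtain
$$\sum_{\chi\in\cE(G,s)}[\delta_k,\chi][\chi,\delta_l]
=\sum_\eps[\delta_k,\chi_{s,\eps}][\chi_{s,\eps},\delta_l]
=[\delta_k,\delta_l].$$
So Lemma~\ref{rigid} applies, with $S=\mathcal P_{s,m}$. An element of
$\cC_m$ is determined by its scalar products with the $\delta_k$. It
therefore remains to show that $|\mathcal P_{s,m}|=|\Theta_m|$, and to
compare the degrees. By (S1), $\mathcal P_{s,m}$ is the union of the
supports of the columns of the Fourier matrix that belong to the
$K_{s,\eps}$.

If $\mathcal G_m=\fS_2$, all entries are $\pm\frac12$. We get four
characters, whose degrees have $2$-part $q^{a_m}/2$.

Suppose that $m=3$ and $\mathcal G_m=\fS_3$; see~\cite[\S13.6]{Ca} for the
matrix. The two columns $(x,\sigma)$ with $x$ a transposition have entries
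$\pm\frac12$ in the same four rows, and $0$ elsewhere. They would give
$[\chi,\chi]=\frac12$. This is impossible, because the Gram matrix of
$\delta_1,\delta_2$ has determinant $9$, so that
$[\chi,\chi]\in\frac19\Z$. Any other pair of columns is supported either on
all eight rows, which Lemma~\ref{rigid} excludes, or on the six rows with
$x^3=1$. The corresponding degrees have $3$-part $q^{a_m}/3$.

In the remaining cases $\bL_m=\bG$, and (S2) gives the columns. If $m=p$,
then $\mathcal G_m$ is $\fS_p$ or $\fS_{p+1}$. The rows that occur are the
$p$ pairs $(1,\sigma)$ with $\sigma(1)$ prime to $p$, and the $p$ pairs
$(x,\sigma)$ with $x$ a $p$-cycle. The degrees have $p$-part $q^{a_m}/p$.

Finally, let $m=4$ and $\mathcal G_m=\fS_4$, and let $x$ be a $4$-cycle.
The rows are the four pairs $(1,\sigma)$ with $\sigma(1)$ odd, the four
pairs $(x^2,\sigma)$ with $\sigma$ linear, and the two pairs $(x,\sigma)$
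with $\sigma$ faithful. The first eight degrees have $2$-part $q^4/8$, and
the last two have $2$-part $q^4/4$. The difference of the two columns is
supported on the last two rows. So these rows form the support of
$\delta'_1$, as required.
\end{proof}

In particular, we have
$|\Irr^X(G)|=|\Irr^X(B)|=|Z|\bigl(q^r+\sum_{m>1}|\Theta_m|\,q^{r-r_m}\bigr)$.

\section{Application to quasi-simple groups}\label{sec:appl}

In this section, $\bG$ is simple and simply-connected, $G$ is quasi-simple,
and we use the notation of~\S\ref{sub:ss}.

\subsection{Types $E_6$ and $E_7$}
If $p$ is bad and $Z\neq1$, then either $\bG$ has type $E_6$, $p=2$ and
$|Z|=3$, or $\bG$ has type $E_7$, $p=3$ and $|Z|=2$. Assume that we are in
one of these cases, and put $\ell=|Z|$. Then $|A|=p$, so only $m=p$ occurs.
We write $I=I_p$, $\pi=\pi_p$ and $\Theta=\Theta_p$. The group $\bM_p$ has
type $D_4$ or $E_6$, respectively, and its root $\alpha$ is the root
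$\alpha_4$ of $\bG$.

The group $D=\wt T/T\wt Z$ has order $\ell$. Let $\xi$ be a faithful
character of $D$, viewed also as a character of $\wt G$ and of $\wt B$. For
$f\in\cC$, put $f^{[i]}=\sum_{t\in D}\xi(t)^i\,{}^tf$, so that
$f=\frac1\ell\sum_{i=0}^{\ell-1}f^{[i]}$.

\begin{lemma}\label{split}
There is $h\in\cC$, whose values are algebraic integers, such that
$h^{[0]}$ is a constant $e_0=\pm1$ and $|h^{[i]}|^2=q^{r-r_p}$ for
$0<i<\ell$, and with the following property. For $\wt\nu\in\Irr(\wt Z)$,
let $\eta\in\mathcal N_I$ be the character over $\wt\nu$ attached to
$J=\Delta\setminus I$. Then for each $\theta\in\Theta$, the restriction of
$\eta\cdot(\theta\circ\pi)$ to $B$ has $\ell$ constituents, one of which
equals $h\theta$ on $X$.
\end{lemma}

\begin{proof}
Write $\xi=\prod_o\xi_o$ on $\wt T/\wt Z=\prod_o\F_{q^{|o|}}^\times$. By
Lang's theorem, $\xi_o\neq1$ exactly when the fundamental coweights of $o$
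are outside the coroot lattice. This happens for the roots
$\alpha_1,\alpha_3,\alpha_5,\alpha_6$ in type $E_6$, and for
$\alpha_2,\alpha_5,\alpha_7$ in type $E_7$. In particular, $\xi_o\neq1$ for
all $o\subseteq J$. Put $T'=\prod_{o\subseteq J}\F_{q^{|o|}}^\times$, and
regard $\xi_I=\prod_{o\subseteq I}\xi_o$ as a character of $B_p$.

We use the notation of~\S\ref{sub:max} for $\bM_p$. Suppose that $b\in B_p$
conjugates $gQ$ to $g^jQ$. Then its torus part acts by the same scalar in
$\F_p^\times$ on all simple roots of $\bL$. For $p=2$ this scalar is $1$,
and for $p=3$ the contributions of $\alpha_2$ and $\alpha_5$ to $\xi_I(b)$
cancel. So $\xi_I(b)=1$. This has two consequences. First, $\xi_I$ is
trivial on the subgroups $H=Q\rtimes\Gamma_j$ of~\eqref{eq:theta}. Second,
for $u\in X$, all $b\in B_p$ with $\pi(u)^b\in Q\langle g\rangle$ have the
same value $\xi_I(b)$, which we denote by $c(u)$.

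If $\theta$ is induced from $H$, then $\eta\cdot(\theta\circ\pi)$ is
induced from $U\wt T_J\cap\pi^{-1}(H)$. This group lies in
$\ker\xi=B\wt Z$. So there are $\ell$ constituents, and we obtain one of
them by inducing only up to $B\wt Z$. In the induction formula, the cosets
correspond to the pairs $(bH,t)\in B_p/H\times T'$ with
$\xi_I(b)\xi(t)=1$. Hence the value at $u\in X$ is $h(u)\theta(\pi(u))$,
where
$$h(u)=\sum_{t\in T',\ \xi(t)=c(u)^{-1}}\phi_J(u^t).$$
Now $h^{[0]}=(-1)^{|J/F|}$. For $0<i<\ell$, the value $h^{[i]}(u)$ is a
root of unity times a product of Gauss sums of non-trivial characters of
the fields $\F_{q^{|o|}}$, for $o\subseteq J$.
\end{proof}

Let $\Lambda\subseteq\cC_p$ be the $\Z$-span of $\Theta$, and let $\zeta$
now be a primitive $\ell$-th root of unity.

\begin{lemma}\label{minimal}
Let $\theta\in\pm\Theta$ and $\mu\in\Z[\zeta]\Lambda$. Suppose that all
values of $\mu-\theta$ are divisible by $1-\zeta$ in the ring of algebraic
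integers. Then $[\mu,\mu]\geq[\theta,\theta]$, with equality only if
$\mu=\zeta^j\theta$ for some $j$.
\end{lemma}

\begin{proof}
By Proposition~\ref{cusp}(1), $\theta_1,\dots,\theta_{p-1}$ is the basis of
$\cC_p$ dual to $(\delta_k)$, and the other members of $\Theta$ restrict to
$\pm\sum_k\theta_k$. Each $[\mu-\theta,\delta_k]$ is a sum over the $p$
regular classes of multiples of $1-\zeta$, divided by a power of $p$. As
$p\neq\ell$, we get $\mu-\theta\in(1-\zeta)\Z[\zeta]\Lambda$.

If $p=2$, then $\Lambda=\Z\theta$. So $\mu=z\theta$ with
$z\equiv1\bmod(1-\zeta)$, and the claim follows. If $p=3$, then
$\zeta=-1$, and the squared norm of $x\theta_1+y\theta_2$ is
$\bigl((x+y)^2+9(x-y)^2\bigr)/18$. The shortest vectors in the three
non-zero classes modulo $2\Lambda$ are therefore $\pm\theta_1$,
$\pm\theta_2$ and $\pm(\theta_1+\theta_2)$.
\end{proof}

\begin{proposition}\label{descent}
For $\nu\in\Irr(Z)$, there is a bijection between the non-semisimple
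characters over $\nu$ in $\Irr^X(G)$ and in $\Irr^X(B)$ that preserves the
$p$-parts of the degrees and, up to sign, the restrictions to $X$.
Moreover, the semisimple characters of $G$ restrict to elements of $\cC_1$.
\end{proposition}

\begin{proof}
Fix an extension $\wt\nu$ of $\nu$ to $\wt Z$. The set $X$ consists of
$\ell p$ classes of $B$, which $D$ permutes freely. So for $0<i<\ell$, the
space $\cC^{[i]}$ of functions $f^{[i]}$ with $f$ orthogonal to $\cC_1$ has
dimension $p-1$. By Lemma~\ref{parseval}, the squared norms of the
projections to $\cC^{[i]}$ of the characters over $\nu$ add up to
\begin{equation}\label{eq:total}
\frac{q^r}{\ell}(p-1)=\frac{q^r}{\ell}\sum_{\theta\in\Theta}[\theta,\theta],
\end{equation}
both for $G$ and for $B$. A $D$-orbit of $\ell$ non-semisimple characters,
one of which satisfies $\chi^{[i]}=h^{[i]}\mu$, contributes
$q^r[\mu,\mu]/\ell$. So the orbits of Lemma~\ref{split} account for all
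of~\eqref{eq:total}. Hence every other non-semisimple character of $B$ is
$D$-invariant on $X$.

Let $\chi$ be a non-semisimple character of $G$ or of $B$. On $X$ it is an
integral combination of non-semisimple characters of $B$, by
Proposition~\ref{ssvalues}. Hence $\chi^{[i]}=h^{[i]}\mu_i$ with
$\mu_i\in\Z[\zeta]\Lambda$, for $0<i<\ell$. If $\ell=3$, then $\mu_2$ is
obtained from $\mu_1$ by conjugating the coefficients. Suppose now that
$\chi$ is not $D$-stable, and lies under a character $\wt\chi$ of $\wt G$
or $\wt B$ with $\wt\chi|_X=e\theta$, where $e=\pm1$ and
$\theta\in\Theta$. Modulo $1-\zeta$, we have
$$e_0\mu_1\equiv\chi^{[1]}\equiv\chi^{[0]}=e\theta.$$
By Lemma~\ref{minimal}, the orbit of $\chi$ contributes at least
$q^r[\theta,\theta]/\ell$ to~\eqref{eq:total}. If equality holds, then
after replacing $\chi$ by a $D$-conjugate we have $\mu_i=e_0e\theta$ for
all $i$, and hence $\chi|_X=e_0e\,h\theta$.

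Multiplication by $\xi$ permutes the $q^{r-r_p}$ sets $\mathcal P_{s,p}$ of
$\wt G$ over $\wt\nu$. As $\ell\neq p$, it stabilizes one of them.
By~\cite[Proposition 5.1]{Lu88}, a member of this set restricts reducibly
to $G$ if the corresponding unipotent character is fixed by the graph
automorphisms of the centralizer. This is the case, because in
simply-laced types these automorphisms fix every member of a family with
more than one element~\cite[Theorem 4.5.11]{GM}. We obtain one $D$-orbit of
size $\ell$ in $\Irr(G|\nu)$ for each $\theta\in\Theta$.
By~\eqref{eq:total}, equality holds above for each of these orbits. So they
match the orbits of Lemma~\ref{split}, and all other characters of $G$ over
$\nu$ are orthogonal to the spaces $\cC^{[i]}$. Together with
Theorem~\ref{connected}, this proves the assertion on semisimple
characters.

It also follows that the remaining non-semisimple characters over $\wt\nu$
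in $\Irr^X(\wt G)$ and $\Irr^X(\wt B)$ restrict irreducibly, and that a
character lying under one that vanishes on $X$ also vanishes on $X$. By
Proposition~\ref{borel} and Theorem~\ref{connected}, these remaining
characters give the same multiset of pairs
$(\wt\chi(1)_p,\pm\wt\chi|_X)$ on both sides. Restriction is $\ell$-to-one
on them, so it divides all multiplicities by $\ell$. This completes the
proof.
\end{proof}

\subsection{The extended McKay bijection}

\begin{theorem}\label{main}
Let $\bG$ be a simple simply-connected group in any characteristic $p$, and
let $F$ be a Frobenius map such that $G=\bG^F$ is quasi-simple. Then there
are a bijection $\Omega:\Irr^X(G)\to\Irr^X(B)$ and signs $e_\chi$ such that
\begin{enumerate}
\item $\Omega(\chi)(1)_p=\chi(1)_p$;
\item $\Omega(\chi)(zu)=e_\chi\,\chi(zu)$ for all $z\in Z$ and $u\in X$;
\item $\Omega$ extends $\Omega_s$.
\end{enumerate}
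In particular, if $G$ is the universal cover of $G/Z$ and is not in the
list~\eqref{eq:list}, then the restriction of $\Omega$ to $\Irr_{p'}(G)$
satisfies the inductive McKay condition.
\end{theorem}

\begin{proof}
If $p$ is good, this is Proposition~\ref{ssvalues}. If $p$ is bad and
$Z=1$, then $G$ is isomorphic to the finite adjoint group, and we combine
Propositions~\ref{ssvalues} and~\ref{borel} with Theorem~\ref{connected}.
If $p$ is bad and $Z\neq1$, we combine Propositions~\ref{ssvalues}
and~\ref{descent}. In each case central characters are preserved, which
gives (2) for all $z$. The last assertion is Sp\"ath's theorem, as
explained in~\S\ref{sub:ss}.
\end{proof}

\subsection{The picky conjecture}

\begin{theorem}\label{picky}
Let $G$ be as in Theorem~\ref{main}. Then every central quotient of $G$
satisfies the global picky conjecture at $p$. It satisfies the strong
global form unless $G=\operatorname{SU}_{2n+1}(q)$.
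\end{theorem}

\begin{proof}
Since $Z$ is a $p'$-group, it suffices to find a bijection for $G$ that
preserves central characters. We recall the description of the picky
elements from~\cite{Ma}. The maximal intersections of $U$ with other Sylow
$p$-subgroups are the unipotent radicals of the minimal parabolic subgroups
properly containing $B$. So $u\in U$ is picky if and only if
$\pi_o(u)\neq1$ for every orbit $o$. This means that $u\in X$, unless some
orbit consists of two adjacent roots. Hence Theorem~\ref{main} gives the
result except for $G=\operatorname{SU}_{2n+1}(q)$.

In that case, let $\wt G=\operatorname{GU}_{2n+1}(q)$, and let $I$ be the
middle orbit. The other picky elements $u$ have non-trivial image in $U_o$
for $o\neq I$, and $\pi_I(u)$ is a transvection. They have Jordan type
$(2n,1)$, and $|\Cen_{\wt B}(u)|=|\Cen_{\wt G}(u)|=q^{2n+1}(q+1)^2$.

The Borel subgroup $B_I$ of $\operatorname{PGU}_3(q)$ has $q^2-1$ linear
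characters, one character of degree $q^2-1$, and $q+1$ characters of degree
$q(q-1)$. Their values at a transvection are $1$, $q^2-1$ and $-q$. By
Lemma~\ref{levi}, each gives $q^{2n-2}$ characters of $\wt B$ over every
central character, with the same value at $u$ up to sign. The squares of
these values add up to $|\Cen_{\wt B}(u)|$, so all other characters vanish
at $u$. Thus, over each central character, $\wt B$ has exactly
$(q+1)q^{2n-2}$ non-semisimple characters that do not vanish at $u$. Their
value is $\pm q$, and their degrees have $p$-part $q$.

By~\cite{LuSr}, an irreducible character of $\wt G$ in the series of $s$
is, up to sign, an average of Deligne--Lusztig characters, weighted by a
character $E$ of the Weyl group of the centralizer of $s$. The Green
function of the torus of type $w\in\fS_{2n+1}$ has value
$1-q(\operatorname{fix}(w)-1)$ at $u$, where $\operatorname{fix}(w)$ is the
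number of fixed points. So for non-trivial $E$, the value at $u$ is zero
unless $E$ is the reflection character of the factor belonging to a
multiple eigenvalue $a$ of $s$ with $a^{q+1}=1$. In that case the value is
$\pm q$, and the degree has $p$-part $q$. Removing two copies of $a$, we
see that these characters correspond to the pairs formed by $a$ and a
semisimple class of $\operatorname{GU}_{2n-1}(q)$. The central character is
determined by $\det s$. So there are again $(q+1)q^{2n-2}$ of them over
each central character.

We have $\wt B=B\,\Cen_{\wt B}(u)$. So all constituents of the restriction
of a character to $G$ or to $B$ take the same value at $u$, and this value
is a rational integer. The number of constituents divides $q+1$. Hence the
characters with value $\pm q$ restrict irreducibly, and $G$ and $B$ have
equally many of them over each $\nu\in\Irr(Z)$. They vanish on $X$. We
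extend $\Omega$ to them by any bijection that preserves $\nu$. The
semisimple characters have rational values at $u$, and these are non-zero
because the degrees are prime to $p$. So the extended bijection has the
required properties.
\end{proof}

\begin{remark}\label{counter}
Let $G=\operatorname{SU}_5(3)$, which is simple, and let $u\in U$ have
Jordan type $(4,1)$. By the proof above, $u$ is picky, and the values of
the irreducible characters of $B$ at $u$ lie in $\{0,\pm1,\pm3,\pm8\}$. But
the irreducible Deligne--Lusztig characters for the torus of order $61$
have value $\pm4$. So the strong picky conjecture fails at $u$, and the
unitary groups cannot be dropped from the exception in
Theorem~\ref{picky}. Moreover $u\notin[U,U]$, because $(v-1)^3=0$ for all
$v\in U_0$. This disproves~\cite[Conjecture 3.3]{Mo}, which predicts the
strong form for picky elements of simple groups that lie outside the
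derived subgroup of their Sylow subgroup.
\end{remark}

\begin{remark}
We have not considered the exceptional covering groups, or the Suzuki and
Ree groups (for the latter, see~\cite{Ma,Mo}). We also do not claim that
$\Omega$ is equivariant under all automorphisms on the characters that are
not semisimple.
\end{remark}

\end{document}
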